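# A short proof of Ozeki's theorem on weak $(\varphi,\hat G)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozeki determined which Galois representations arise from Liu's weak $(\varphi,\hat G)$-modules. We prove his theorem by a direct computation with one period matrix. The argument is the same for every prime, every height and every base field.

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p\ge 2$. Fix a uniformizer $\pi=\pi_0$ and elements $\pi_n\in\overline K$ with $\pi_{n+1}^p=\pi_n$. Put $K_n=K(\pi_n)$ and $K_\infty=\bigcup_n K_n$. Let $p^{m_0}$ be the number of $p$-power roots of unity in $K$, and write
$$G=G_K,\qquad H=G_{K_\infty},\qquad L=K_{m_0}.$$
The extension $L/K$ is Galois. Fix an integer $r\ge0$.

Liu [L2] defined a functor $\hat T$ from weak $(\varphi,\hat G)$-modules of height $\le r$ to continuous representations of $G$ on finite free $\mathbb Z_p$-modules, and asked for its essential image. The definitions are recalled in §2.

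**Theorem** (Ozeki [Oz, Theorem 1.2]). *A finite free $\mathbb Z_p$-representation $T$ of $G$ lies in the essential image of $\hat T$ if and only if there is a semi-stable representation $V$ of $G$, with Hodge–Tate weights in $[0,r]$, such that $T[1/p]\cong V$ as representations of $G_L$.*

### Previous work

Liu [L2] proved that the image contains all lattices in semi-stable representations with weights in $[0,r]$. He also proved that every object of the image is semi-stable over some $K_n$.

The only proof of the Theorem that I know of is Ozeki's. Let $p^m$ be the number of $p$-power roots of unity in $K^{\rm ur}$. That proof has three parts.

1. For "if", it introduces a category of $(\varphi,\hat G_L,K)$-modules, classifies lattices in potentially semi-stable representations by them, and descends from $L$ to $K$ [Oz, §§3.1–3.2].
2. It proves "only if" with $K_m$ in place of $L$. This uses a corrected form of Liu's potential semi-stability theorem, a descent of filtrations on Breuil modules, and the Colmez–Fontaine theorem that weakly admissible modules are admissible [Oz, §3.3].
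3. It passes from $m$ to $m_0$ by a case analysis on $p$ and $m_0$ [Oz, §3.4].

Later work addresses related statements. Gao [Ga] characterized all representations of finite height, using overconvergent $(\varphi,\tau)$-modules. His answer involves $K_m$, which can be larger than $L$. Du and Liu [DL] gave a prismatic version of $(\varphi,\hat G)$-modules, and Mondal [Mo] treats finite height in the relative case.

### What is new

The statement is Ozeki's, and the contribution here is the proof. Three observations replace the three parts above.

1. Since $G_L$ is normal, every $G$-conjugate of a $G_L$-isomorphism $T[1/p]\cong V$ is $H$-equivariant, and so comes from Kisin modules. This reduces "if" to one matrix identity (§3).
2. The semi-stable action is given by an explicit formula. The rationality of this formula is a polynomial condition on the Kummer cocycle. The condition holds on $G_L$, so it holds on $G$ (§4, Step 4).
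3. Every coset in $G_L/H$ contains a commutator with an element of $H$ (Lemma 2). This gives $m_0$ directly, with no case distinction.

We use no result of [Oz], no auxiliary category, no Breuil modules and no weak admissibility. We also do not assume Liu's potential semi-stability theorem, which is reproved along the way.

The remaining ideas in §4 are known, and we include their proofs. Step 1 is Dwork's trick, as in [Br, Proposition 6.2.1.1]. Step 2, the logarithm in Step 3 and the invariants in Step 5 adapt [L1, §7]. That $m_0$ is governed by a commutation relation in $\hat G$ is already visible in [Oz, §3.4].

## 2. Definitions and background

### Rings

We use Fontaine's rings $R$ and $W(R)\subset A_{\rm cris}\subset B^+_{\rm cris}\subset B^+_{\rm st}\subset B^+_{\rm dR}$, as in [Fo]. Put $F=W(k)[1/p]$ and $e=[K:F]$. Let $\underline\pi=(\pi_n)\in R$, and let $\underline\varepsilon=(\zeta_{p^n})\in R$ be a compatible system of primitive roots of unity. Put
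$$u=[\underline\pi],\qquad t=\log[\underline\varepsilon],\qquad \ell=\log[\underline\pi]\in B_{\rm st}^+ .$$
Let $\chi$ be the cyclotomic character, and define $c:G\to\mathbb Z_p$ by $g(\underline\pi)=\underline\varepsilon^{\,c(g)}\underline\pi$. Then
$$g(t)=\chi(g)t,\quad g(u)=u\exp(c(g)t),\quad g(\ell)=\ell+c(g)t,\quad c(gg')=c(g)+\chi(g)c(g').$$
The polynomials $X^{p^n}-\pi$ are irreducible and $G$ is compact. Hence $c$ induces a bijection $G/H\to\mathbb Z_p$. It identifies $G_L/H$ with $p^{m_0}\mathbb Z_p$.

Let $\mathfrak S=W(k)[[u]]$, and let $E=E(u)$ be the minimal polynomial of $\pi$ over $F$. Both $E$ and $t$ are uniformizers of $B_{\rm dR}^+$. Let $S\subset A_{\rm cris}$ be the $p$-adic completion of $W(k)[u,E^i/i!]_{i\geq 0}$. Its elements are the series $\sum_j a_ju^j/\lfloor j/e\rfloor!$ with $a_j\in W(k)$ tending to $0$. The element $\varphi(E)/p$ is a unit of $S$.

Put $t^{\{i\}}=t^i/(p^{a}a!)\in A_{\rm cris}$, where $a=\lfloor i/(p-1)\rfloor$. Liu's rings are
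$$\mathcal R=\Big\{\sum_{i\ge0}s_it^{\{i\}}: s_i\in S[1/p],\ s_i\to0\Big\},\qquad \hat{\mathcal R}=\mathcal R\cap W(R).$$
They are stable under $\varphi$ and $G$, and $G$ acts on them through $\hat G={\rm Gal}(K_\infty(\mu_{p^\infty})/K)$.

### Modules

A *Kisin module*, always of height $\le r$, is a finite free $\mathfrak S$-module $\mathfrak M$ with a semilinear map $\varphi$ whose linearization has cokernel killed by $E^r$. It gives a free $\mathbb Z_p$-representation of $H$ of the same rank,
$$T_{\mathfrak S}(\mathfrak M)={\rm Hom}_{\mathfrak S,\varphi}(\mathfrak M,W(R)).$$

A *weak $(\varphi,\hat G)$-module* is a Kisin module with a continuous semilinear $\hat G$-action on $\hat{\mathfrak M}=\hat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M$ such that the action commutes with $\varphi$ and $H$ fixes $1\otimes\mathfrak M$ pointwise. Continuity refers to the weak topology of $W(R)$. One puts
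$$\hat T(\hat{\mathfrak M})={\rm Hom}_{\hat{\mathcal R},\varphi}(\hat{\mathfrak M},W(R)),\qquad (gf)(x)=g(f(g^{-1}x)).$$

Our sign convention is that a semi-stable $V$ has weights in $[0,r]$ when $D=D_{\rm dR}(V^\vee)$ satisfies ${\rm Fil}^0D=D$ and ${\rm Fil}^{r+1}D=0$.

### The period matrix

Choose bases $v_1,\dots,v_d$ of $\mathfrak M$ and $f_1,\dots,f_d$ of $T_{\mathfrak S}(\mathfrak M)$. Write $\varphi(v_1,\dots,v_d)=(v_1,\dots,v_d)A$. Then $A$ and $E^rA^{-1}$ lie in $M_d(\mathfrak S)$. Put
$$Y=(f_i(v_j))\in M_d(W(R)),\qquad Z=\varphi(Y)=YA,\qquad B=\varphi(A).$$
Thus $\varphi(Z)=ZB$.

We use the following four standard results.

**(F)** [Fo, §5.3] One has $B_{\rm cris}^{\varphi=1}\cap B_{\rm dR}^+=\mathbb Q_p$.

**(P)** [L1, Theorem 3.2.2 and Example 5.3.3; L2, Proposition 3.1.3] One has $\det Y\neq0$ and $\mathfrak t^rY^{-1}\in M_d(W(R))$. Here $\mathfrak t\in W(R)\smallsetminus pW(R)$ satisfies $\varphi(\mathfrak t)=pE(0)^{-1}E\,\mathfrak t$ and $\varphi(\mathfrak t)\in t\,(B^+_{\rm cris})^\times$. Consequently
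$$Y\in{\rm GL}_d(B^+_{\rm dR}),\qquad Z\in {\rm GL}_d(B_{\rm cris}),\qquad Z\in{\rm GL}_d(W({\rm Frac}\,R)).$$

**(K)** [Ki, Proposition 2.1.12, Lemma 2.1.15 and its proof] The functor $T_{\mathfrak S}$ is fully faithful. Every $H$-stable lattice in $T_{\mathfrak S}(\mathfrak M)[1/p]$ comes from a Kisin module of height $\le r$.

**(L)** [L2, Theorem 2.3.1] Every $G$-stable lattice in a semi-stable representation of $G$ with weights in $[0,r]$ lies in the essential image of $\hat T$.

The results (K) and (L) are also inputs to [Oz]. We need them only in §3.

### The definition in matrix form

Let $T$ be a representation of $G$ with an identification $T|_H=T_{\mathfrak S}(\mathfrak M)$. Let $\rho(g)\in{\rm GL}_d(\mathbb Z_p)$ be the matrix of $g$ on $T^\vee$ in the basis dual to $(f_i)$. Then $\rho(h)h(Y)=Y$ for $h\in H$. Define matrices over ${\rm Frac}\,W(R)$ by
$$X_g=Z^{-1}\rho(g)\,g(Z).$$
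They satisfy
$$X_{gg'}=X_g\,g(X_{g'}),\qquad X_h=1\quad(h\in H),\qquad B\,\varphi(X_g)=X_g\,g(B).\tag{1}$$

**Lemma 1.** *A representation $T$ lies in the essential image of $\hat T$ if and only if there is an identification $T|_H=T_{\mathfrak S}(\mathfrak M)$ for which all $X_g$ lie in $M_d(\hat{\mathcal R})$.*

*Proof.* Evaluation on the basis $(1\otimes v_j)$ identifies ${\rm Hom}_{\hat{\mathcal R},\varphi}(\hat{\mathfrak M},W(R))$ with the module of rows $z\in W(R)^d$ satisfying $\varphi(z)=zB$. Since $\varphi$ is bijective on $W(R)$, the rows of $Z$ form a $\mathbb Z_p$-basis of this module.

Suppose that $\mathfrak M$ has a weak $(\varphi,\hat G)$-structure in which $g$ has matrix $\Xi_g$. Then $g$ acts on rows by $z\mapsto g(z)\Xi_g^{-1}$. As $\Xi_h=1$ for $h\in H$, we get $\hat T(\hat{\mathfrak M})|_H=T_{\mathfrak S}(\mathfrak M)$. The matrix $\rho(g)$ attached to $\hat T(\hat{\mathfrak M})$ is determined by $g(Z)\Xi_g^{-1}=\rho(g)^{-1}Z$. This equation says that $\Xi_g=X_g$.

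Conversely, suppose that all $X_g$ lie in $M_d(\hat{\mathcal R})$. They depend continuously on $g$, because $Z\in{\rm GL}_d(W({\rm Frac}\,R))$. By (1) they define a semilinear $G$-action on $\hat{\mathfrak M}$ that commutes with $\varphi$ and in which $H$ fixes $1\otimes\mathfrak M$. The kernel of $G\to\hat G$ lies in $H$ and fixes $\hat{\mathcal R}$, so it acts trivially. The previous paragraph now gives $\hat T(\hat{\mathfrak M})\cong T$. ∎

## 3. Proof of "if"

Suppose that $T[1/p]\cong V$ over $G_L$, with $V$ as in the Theorem. By (L) and Lemma 1, a $G$-stable lattice in $V$ has data $\mathfrak M',Y',Z',\rho',X'_g$ with $X'_g\in M_d(\hat{\mathcal R})$. By (K), $T|_H=T_{\mathfrak S}(\mathfrak M)$ for some $\mathfrak M$. Let $Y,Z,\rho,X_g$ be the data for $T$.

By hypothesis there is $C\in{\rm GL}_d(\mathbb Q_p)$ with $\rho(\sigma)C=C\rho'(\sigma)$ for all $\sigma\in G_L$. Since $G_L$ is normal in $G$, every matrix
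$$C_g=\rho(g)\,C\,\rho'(g)^{-1}\qquad(g\in G)$$
has the same property. In particular $C_g$ is $H$-equivariant. By (K) it comes from an isomorphism $\mathfrak M'[1/p]\to\mathfrak M[1/p]$, whose matrix is $Y^{-1}C_gY'$. Applying $\varphi$, we obtain
$$\Delta_g:=Z^{-1}C_gZ'\in{\rm GL}_d(\mathfrak S[1/p]).$$
Since $\rho(g)=C_g\,\rho'(g)\,C_1^{-1}$, we have
$$X_g=\Delta_g\,X'_g\,g(\Delta_1)^{-1}.$$

Thus $X_g$ has entries in $\hat{\mathcal R}[1/p]\subset\mathcal R\cap W(R)[1/p]$. By (P) it also has entries in $W({\rm Frac}\,R)$. As $W(R)[1/p]\cap W({\rm Frac}\,R)=W(R)$, it has entries in $\hat{\mathcal R}$. Lemma 1 shows that $T$ is in the essential image. ∎

## 4. Proof of "only if"

**Lemma 2.** *Every element of $p^{m_0}\mathbb Z_p$ has the form $c(\gamma h\gamma^{-1}h^{-1})$ with $\gamma\in G$ and $h\in H$. Moreover, $\chi(H)$ is open in $\mathbb Z_p^\times$.*

*Proof.* We first show that $\zeta=\zeta_{p^{m_0+1}}$ is not in $K_\infty$. Otherwise $K_{n+1}=K_n(\zeta)$ for some $n$. This extension has degree $p$, whereas $[K_n(\zeta_p):K_n]<p$, so $m_0\ge1$. Kummer theory then shows that $\pi_n$ is a power of $\zeta^p$ times a $p$-th power in $K_n$. This is impossible for a uniformizer.

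So some $h\in H$ moves $\zeta$, and for this $h$ we have $v_p(1-\chi(h))=m_0$. The cocycle rule gives
$$c(\gamma h\gamma^{-1}h^{-1})=(1-\chi(h))\,c(\gamma).$$
Since $c$ is surjective, this proves the first claim.

It follows that every coset in $G_L/H$ meets $\ker\chi$. Hence $\chi(H)=\chi(G_L)$, which is open because $L$ is finite over $F$. ∎

Now let $T$ be in the essential image of $\hat T$. Take the data of Lemma 1, so that $X_g\in M_d(\hat{\mathcal R})$.

Steps 1 and 2 use one estimate. Put $b_n=\lfloor (p^n-1)/e\rfloor!$. For $j\geq1$, the integer $\lfloor p^nj/e\rfloor!/\lfloor j/e\rfloor!$ is divisible by $b_n$. Also $v_p(b_n)$ grows exponentially in $n$. Hence
$$\varphi^n(s-s(0))\in b_nS\quad\text{for all }s\in S,\qquad\text{and}\qquad p^{-nr}b_n\to0.\tag{2}$$

### Step 1. Make Frobenius constant

Let $\Phi=B(0)\in M_d(W(k))$, and put
$$B_n=B\,\varphi(B)\cdots\varphi^{n-1}(B),\qquad \Phi_n=\Phi\,\varphi(\Phi)\cdots\varphi^{n-1}(\Phi).$$
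Since $\varphi(E)/p\in S^\times$, both $p^{nr}B_n^{-1}$ and $p^{nr}\Phi_n^{-1}$ lie in $M_d(S)$. The matrices $P_n=B_n\Phi_n^{-1}$ satisfy
$$P_{n+1}-P_n=B_n\,\varphi^n(B-\Phi)\,\Phi_{n+1}^{-1}.$$
By (2) they converge in $M_d(S[1/p])$. Exchanging $B$ and $\Phi$ shows that their inverses converge too. So the limit $P$ lies in ${\rm GL}_d(S[1/p])$. From $B\varphi(P_n)=P_{n+1}\Phi$ we get $B\varphi(P)=P\Phi$.

Put $Q=ZP\in{\rm GL}_d(B_{\rm cris})$, so that $\varphi(Q)=Q\Phi$. Define
$$U_g=Q^{-1}\rho(g)\,g(Q)=P^{-1}X_g\,g(P)\in M_d(\mathcal R).$$
Then
$$U_{gg'}=U_g\,g(U_{g'}),\qquad U_h=1\quad(h\in H),\qquad U_g=\Phi\,\varphi(U_g)\,\Phi^{-1}.\tag{3}$$

### Step 2. The entries of $U_g$ lie in $F[t]$

Choose an expansion $U_g=\sum_i s_it^{\{i\}}$ with $s_i\in M_d(S[1/p])$ tending to $0$. Put $U^0=\sum_{i\le r}s_i(0)t^{\{i\}}$. We have
$$p^{-nr}\varphi^n(U_g-U^0)\to0$$
in the $p$-adic Banach space $M_d(B^+_{\rm cris})$. For the terms with $i\le r$ this follows from (2). For the sum of the terms with $i>r$ it follows from $\varphi^n(t^{\{i\}})=p^{ni}t^{\{i\}}$ and the boundedness of the $s_i$.

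By (3), $U_g=\Phi_n\varphi^n(U_g)\Phi_n^{-1}$ for every $n$. Therefore
$$U_g=\lim_{n\to\infty}\Phi_n\,\varphi^n(U^0)\,\Phi_n^{-1}.$$
Each term on the right has entries in $F+Ft+\dots+Ft^r$. This $F$-subspace is finite-dimensional, hence closed, so it contains the entries of $U_g$.

### Step 3. On $G_L$ the matrix $U_g$ is an exponential

We claim that there is a nilpotent $N\in M_d(F)$ with
$$N=p\,\Phi\,\varphi(N)\,\Phi^{-1},\qquad U_g=\exp(c(g)tN)\quad\text{for all }g\in G_L.\tag{4}$$

The element $t$ is transcendental over $F$, so we may treat it as a variable. By (3), $U_g$ depends only on $gH$. We may therefore write $U_g=U(c(g),t)$, and the cocycle rule becomes
$$U(c(g)+\chi(g)y,\ t)=U(c(g),t)\;U(y,\chi(g)t)\qquad(g\in G,\ y\in\mathbb Z_p).$$
In particular $g\mapsto U(c(g),0)$ is a homomorphism $G\to{\rm GL}_d(F)$ that is trivial on $H$. This homomorphism and $\chi$ both kill the commutators of Lemma 2. Take for $g$ first such a commutator, and then an element of $H$. For $x,y\in p^{m_0}\mathbb Z_p$ and $q\in\chi(H)$ we obtain
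$$U(x,0)=1,\qquad U(x+y,t)=U(x,t)\,U(y,t),\qquad U(qx,t)=U(x,qt).$$

So the formal logarithm $\log U(x,t)=\sum_{i\ge1}N_i(x)t^i$ has additive coefficients $N_i:p^{m_0}\mathbb Z_p\to M_d(F)$, and they satisfy $N_i(qx)=q^iN_i(x)$.

The open group $\chi(H)$ contains an integer $q>1$. For this $q$, additivity gives $qN_i(x)=q^iN_i(x)$. Hence $N_i=0$ for $i>1$. The map $N_1$ commutes with multiplication by every element of $\mathbb Z+\chi(H)=\mathbb Z_p$. So $N_1(x)=xN$ for some $N\in M_d(F)$, which proves the second formula of (4).

The first formula is the coefficient of $t$ in the last equation of (3), for any $g\in G_L\smallsetminus H$. It shows that the characteristic polynomial $X^d+a_1X^{d-1}+\dots+a_d$ of $N$ satisfies $a_i=p^i\varphi(a_i)$. Comparing valuations gives $a_i=0$ for all $i$, so $N$ is nilpotent.

### Step 4. Extend the formula from $G_L$ to $G$

For every $g\in G$ define
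$$\rho'(g)=Q\,\exp(c(g)tN)\,g(Q)^{-1}\in{\rm GL}_d(B_{\rm cris}).\tag{5}$$
By (4), $\rho'(g)=\rho(g)$ for $g\in G_L$. We claim that $\rho'(g)$ has entries in $\mathbb Q_p$ for all $g\in G$.

The first formula of (4) and $\varphi(Q)=Q\Phi$ show that $\varphi$ fixes $\rho'(g)$. By (F), it remains to show that $\rho'(g)$ has entries in $B^+_{\rm dR}$.

Write $Q=YJ$ with $J=AP$. Both $J$ and $J^*=E^rJ^{-1}$ have entries in $S[1/p]$, and
$$Y^{-1}\rho'(g)\,g(Y)=g(E)^{-r}\cdot J\exp(c(g)tN)\,g(J^*).$$
Here $Y$ and $g(Y)$ lie in ${\rm GL}_d(B_{\rm dR}^+)$, and $g(E)$ is a uniformizer of $B^+_{\rm dR}$. So $\rho'(g)$ has entries in $B^+_{\rm dR}$ if and only if
$$J\exp(c(g)tN)\,g(J^*)\equiv0\pmod{t^rB^+_{\rm dR}}.\tag{6}$$

The ideal $t^rB^+_{\rm dR}$ is $G$-stable. Modulo this ideal, every element of $S[1/p]$ is congruent to an element of $F[u]$: discard the terms involving $E^i/i!$ with $i\ge r$. Choose $J_0(u)\in M_d(F[u])$ congruent to $J^*$. The left side of (6) is then congruent to $\Psi(c(g))$, where
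$$\Psi(x)=J\,\exp(xtN)\,J_0\big(u\exp(xt)\big)\bmod t^r.$$

Since $t$ is nilpotent modulo $t^r$, $\Psi$ is a *polynomial* in $x$ with coefficients in the $\mathbb Q_p$-vector space $M_d(B^+_{\rm dR}/t^r)$. It vanishes on the infinite set $c(G_L)=p^{m_0}\mathbb Z_p$, because $\rho'=\rho$ on $G_L$. Hence $\Psi=0$. So (6) holds for all $g\in G$, and the claim follows.

### Step 5. The extension is semi-stable

Put $\Omega=Q\exp(-\ell N)\in{\rm GL}_d(B_{\rm st})$. Since $g(\ell)=\ell+c(g)t$, formula (5) reads
$$\rho'(g)\,g(\Omega)=\Omega\qquad(g\in G).\tag{7}$$
The entries of $\rho'(g)$ lie in $\mathbb Q_p$ and so are fixed by $G$. Therefore (7) shows that $\rho':G\to{\rm GL}_d(\mathbb Q_p)$ is a homomorphism. It is continuous, since it agrees with $\rho$ on the open subgroup $G_L$. Let $V$ be the dual of $\rho'$. Then $V\cong T[1/p]$ as representations of $G_L$.

By (7), the columns of $\Omega$ are $d$ linearly independent invariants in $B_{\rm st}\otimes V^\vee$. So $V$ is semi-stable, and these columns form a $K$-basis of $D=D_{\rm dR}(V^\vee)$.

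Finally, $\Omega=YJ\exp(-\ell N)$ and $t^r\Omega^{-1}$ both have entries in $B^+_{\rm dR}$. The first fact gives ${\rm Fil}^0D=D$. By the second, if $a\in K^d$ and $\Omega a\in{\rm Fil}^{r+1}D$, then $a\in (tB^+_{\rm dR})^d$, so $a=0$. Thus $V$ has Hodge–Tate weights in $[0,r]$. This completes the proof of the Theorem. ∎

**Remark.** The functor $\hat T$ is fully faithful [L2], so it is an anti-equivalence onto the category described in the Theorem. Full faithfulness is also immediate in our notation. Let $C$ be an integral matrix intertwining the representations $\rho'$ and $\rho$ attached to two weak modules. By (K) it comes from a unique map of Kisin modules. The induced map $\hat{\mathfrak M}'\to\hat{\mathfrak M}$ has matrix $\Delta=Z^{-1}CZ'$, and it is equivariant because $X_g\,g(\Delta)=\Delta X'_g$.

## References

[Br] C. Breuil, *Représentations $p$-adiques semi-stables et transversalité de Griffiths*, Math. Ann. 307 (1997), 191–224.

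[DL] H. Du and T. Liu, *A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals*, arXiv:2107.12240.

[Fo] J.-M. Fontaine, *Le corps des périodes $p$-adiques*, Astérisque 223 (1994), 59–111.

[Ga] H. Gao, *Breuil–Kisin modules and integral $p$-adic Hodge theory* (with appendices by Y. Ozeki and by H. Gao and T. Liu), J. Eur. Math. Soc. 25 (2023), 3979–4032.

[Ki] M. Kisin, *Crystalline representations and $F$-crystals*, in Algebraic Geometry and Number Theory, Progr. Math. 253, Birkhäuser, 2006, 459–496.

[L1] T. Liu, *Torsion $p$-adic Galois representations and a conjecture of Fontaine*, Ann. Sci. École Norm. Sup. (4) 40 (2007), 633–674.

[L2] T. Liu, *A note on lattices in semi-stable representations*, Math. Ann. 346 (2010), 117–138. References are to the published version, which includes $p=2$ and weak modules.

[Mo] K. Mondal, *Potential semistability of finite height Galois representations: relative case*, arXiv:2606.26043.

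[Oz] Y. Ozeki, *Lattices in potentially semi-stable representations and weak $(\varphi,\hat G)$-modules*, arXiv:1502.00340.
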